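\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ave}[1]{\langle{#1}\rangle}
\newcommand{\free}{{\mathrm{free}}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Exp}{\mathbf{E}}

\begin{document}

\title[Signed loops at every temperature]
 {Signed loops for the Ising model: all planar graphs and all temperatures}
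\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kager, Lis and Meester wrote the free energy density and the two-point
functions of the non-critical Ising model on $\Z^2$ as series over signed
loops. We show that one family of signed loops, on the oriented medial graph,
serves for every planar graph, all ferromagnetic couplings and every
temperature, including the critical one. The loops of length at most $R$ give
the free energy per edge up to an error $(12+5\ln R)/R$, and this order is
optimal. Every even spin correlation that is the same for free and plus
boundary conditions is the exponential of a sum over loops, taken along an
exhaustion of the graph. On doubly periodic graphs this sum may be ordered by
length at every temperature. An example shows that on general graphs it may
not.
\end{abstract}

\maketitle

\section{Introduction and main results}

The idea of solving the planar Ising model by counting closed walks with signs
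goes back to Kac and Ward~\cite{KW}. Kager, Lis and Meester~\cite{KLM} turned
it into a method that works in infinite volume. On the square lattice they
obtained convergent loop series for the free energy density and the two-point
functions, with loops in $\Z^2$ for $\beta<\beta_c$ and loops in the dual
lattice for $\beta>\beta_c$. They left other graphs and multi-point functions
for later work, and their theorems exclude $\beta_c$. The purpose of this
paper is to remove the restrictions on the graph, the couplings and the
temperature together.

By a \emph{plane graph} we mean a connected, locally finite graph $G=(V,E)$
with at least one edge, drawn in the plane with smooth edges that do not
cross, so that bounded sets meet finitely many edges. Multiple edges and edges
with equal endpoints are allowed. Each edge carries a coupling
$J_e\in(0,\infty)$, into which we absorb the inverse temperature. The
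partition function of a finite graph is
\[
 Z_G=\sum_{\sigma\in\{-1,+1\}^V}\ \prod_{e=uv\in E}e^{J_e\sigma_u\sigma_v},
\]
and $\ave{\,\cdot\,}_G$ is the corresponding expectation. For a finite set
$\Lambda\subset V$, we write $\ave{\,\cdot\,}^\free_\Lambda$ for the model on
the subgraph induced by $\Lambda$, and $\ave{\,\cdot\,}^+_\Lambda$ for the
model in which all spins outside $\Lambda$ equal $+1$. Throughout, $A$ is a
nonempty finite set of vertices of \emph{even} size, and
$\sigma_A=\prod_{v\in A}\sigma_v$. By Griffiths' inequalities,
$\ave{\sigma_A}^\free_\Lambda$ increases to a limit $\ave{\sigma_A}^\free>0$
as $\Lambda\uparrow V$, and $\ave{\sigma_A}^+_\Lambda$ decreases to a limit
$\ave{\sigma_A}^+$. When the limits agree we denote them by $\ave{\sigma_A}$.

We call $G$ \emph{periodic} if the graph and its couplings are invariant under
a lattice of translations of rank two. In that case the two limits always
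agree. Away from the critical point the free energy is analytic in the
temperature~\cite[Corollary~1.2]{CD}, and the convexity argument
of~\cite{Le} applies. At the critical point the magnetization vanishes
(see~\cite{DL}, or~\cite[Corollary~1.4]{Ch}), so the Gibbs state is unique.
For periodic graphs, our results can be summed up as follows.

\begin{corollary}[Loop series through the phase transition]
\label{cor:summary}
On every periodic plane graph and at every temperature, critical or not, the
free energy density (less an explicit term) and $\ln\ave{\sigma_A}$ are
convergent series whose $r$-th terms are finite sums of signed weights of
loops of length~$r$.
\end{corollary}

The closest earlier extension of~\cite{KLM} is due to Lis~\cite{L1}, who
bounded the norm of the Kac--Ward transition matrix of an arbitrary planar
graph. His bound makes the loop series converge under an explicit condition at
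each vertex. For the self-dual $Z$-invariant couplings on isoradial graphs with
bounded angles it covers all non-critical temperatures, and for circle patterns
it covers the high-temperature phase~\cite{L2}. Cimasoni and
Duminil-Copin~\cite{CD} located the critical point of all periodic graphs with
Kac--Ward determinants, using Fourier analysis and not loop series.
Finite-volume formulas for correlations are developed in~\cite{AW,CCK,He}.

On a general graph the Kac--Ward series can diverge before the critical point
is reached. For example, attach to each vertex of $\Z^2$ a copy of $K_{2,10}$,
at a vertex of degree $10$, and give all edges the coupling $\beta$. The
critical value of $x=\tanh\beta$ is still $\sqrt2-1>0.41$. However, the
generating function of even subgraphs gains a factor
$\frac12[(1+x^2)^{10}+(1-x^2)^{10}]$ per site, which vanishes at
$x^2=i\tan(\pi/20)$. The high-temperature loop series for the free energy is a
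power series in $x$, and it therefore diverges for $x\geq0.4$. We will keep
the signs and multiplicities of~\cite{KLM}, but move the loops to the medial
graph.

Section~\ref{ssec:loops} defines the loops, Section~\ref{ssec:results}
contains the results for the Ising model, and Section~\ref{ssec:matrix}
describes the identities behind them and their origin. The identities are
proved in Section~\ref{sec:identities}, and the results for the Ising model in
Section~\ref{sec:ising}.

\subsection{Signed loops on the medial graph}
\label{ssec:loops}

A \emph{corner} $c$ of $G$ is the sector between two consecutive edge-ends at
a vertex $v(c)$. It lies in a face $v^*(c)$. A vertex of degree $d$ has $d$
corners, so a finite graph has $2|E|$ of them. We draw $c$ as a smooth
directed arc in $v^*(c)$ that runs counterclockwise around $v(c)$, from the
midpoint of the first edge to the midpoint of the second. The arcs are
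disjoint except for their ends, and meet the edges of $G$ at $45$ degrees.
They form the \emph{oriented medial graph}.

If an edge $e$ is drawn horizontally, two arcs arrive at its midpoint from the
south-west and the north-east, and two leave towards the north-west and the
south-east. A walk along the arcs must therefore turn through a right angle at
$e$. By turning left it crosses $e$ and keeps circling the same vertex. By
turning right it stays in the same face. We give these turns the weights
\begin{equation}\label{eq:ab}
 a_e=\frac1{\cosh2J_e}\quad\text{(left)},\qquad
 b_e=\tanh2J_e\quad\text{(right)}.
\end{equation}
Note that $a_e^2+b_e^2=1$. Passing to the dual graph $G^*$, with couplings
given by $\sinh2J_e\sinh2J_e^*=1$, interchanges $a_e$ and $b_e$.

A \emph{loop} $\ell$ of \emph{length} $r$ is a cyclic sequence of $r$ corners,
taken up to rotation, in which each corner starts where the previous one ends.
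Corners may be repeated. The \emph{multiplicity} $m(\ell)$ is the length
divided by the smallest period. Let $\alpha(\ell)\in2\pi\Z$ be the total angle
through which $\ell$ turns, along the arcs and at the midpoints. The sign and
the weight of $\ell$ are
\begin{equation}\label{eq:weight}
 \sgn(\ell)=-e^{i\alpha(\ell)/2},\qquad
 w(\ell)=\frac{\sgn(\ell)}{m(\ell)}
 \prod_{\text{left turns}}a_e\prod_{\text{right turns}}b_e .
\end{equation}

\subsection{Main results for the Ising model}
\label{ssec:results}

We begin with the free energy. For a finite graph, let $f_r=f_r(G)$ be the sum
of the weights of all loops of length $r$.

\begin{theorem}\label{thm:free}
For every finite plane graph, all couplings and all $R\geq1$,
\[
 \ln Z_G=\frac{|V|}2\ln2+\frac12\sum_{e\in E}\ln\cosh2J_e
 +\frac12\sum_{r=1}^Rf_r+\eps_R,
\]
where $|\eps_R|\leq|E|\,(12+5\ln R)/R$.
\end{theorem}

The error per edge depends neither on the degrees nor on the couplings. We may
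therefore pass to infinite volume term by term.

\begin{corollary}[Free energy density]\label{cor:density}
Let $G_n=(V_n,E_n)$ be finite plane graphs with $|E_n|/|V_n|$ bounded. Suppose
that $|V_n|^{-1}\sum_{e\in E_n}\ln\cosh2J_e\to\kappa$, and that
$f_r(G_n)/|V_n|\to f_r^\circ$ for each $r$. Then $\sum_rf_r^\circ$ converges,
and
\[
 \lim_{n\to\infty}\frac{\ln Z_{G_n}}{|V_n|}
 =\frac12\biggl(\ln2+\kappa+\sum_{r=1}^\infty f_r^\circ\biggr).
\]
\end{corollary}

The hypothesis asks only that averages of local quantities converge. For large
boxes in a periodic graph, $f_r^\circ$ is the total weight of the loops of
length $r$, one from each translation class, divided by the number of vertices
in a fundamental domain. On $\Z^2$ with $J_e=\beta$, the limit is
$\ln(\sqrt2\cosh2\beta)+\frac12\sum_rf_r^\circ$ for every $\beta>0$.

We turn to correlations. Call a loop \emph{$A$-odd} if its winding numbers
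around the vertices of $A$ have an odd sum. There are finitely many such loops
of each length (Section~\ref{ssec:double}). Let $f_r^A$ be the total weight of
those of length $r$, and let $f_r^A(\Lambda)$ be the part of this sum coming
from loops whose corners are all at vertices of $\Lambda$. We call a finite
set $\Lambda\subset V$ \emph{full} if $G\setminus\Lambda$ has no finite
component. Any finite set becomes full when the finite components of its
complement are added to it.

\begin{theorem}\label{thm:general}
For every plane graph, all couplings and every full set $\Lambda\supset A$,
the series $\sum_rf_r^A(\Lambda)$ converges, and
\[
 \ave{\sigma_A}^\free_\Lambda\leq
 \exp\biggl(-\sum_{r=1}^\infty f_r^A(\Lambda)\biggr)
 \leq\ave{\sigma_A}^+_\Lambda .
\]
Consequently, whenever $\ave{\sigma_A}^\free=\ave{\sigma_A}^+$, along any
exhaustion by full sets
\[
 \ave{\sigma_A}
 =\exp\biggl(-\lim_{\Lambda\uparrow V}\sum_{r=1}^\infty f_r^A(\Lambda)\biggr).
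\]
\end{theorem}

The series of~\cite{KLM} are ordered by length alone, without an exhaustion.
On periodic graphs ours may be ordered in that way too. Together with
Corollary~\ref{cor:density}, this gives Corollary~\ref{cor:summary}.

\begin{theorem}\label{thm:periodic}
On every periodic plane graph and at every temperature, $f_r^A=O(1/r)$, the
series $\sum_rf_r^A$ converges, and
\begin{equation}\label{eq:bylength}
 \ave{\sigma_A}=\exp\biggl(-\sum_{r=1}^\infty f_r^A\biggr).
\end{equation}
\end{theorem}

Part of the proof applies to the original loops on $\Z^2$ as well.

\begin{corollary}[Kac--Ward loops at the critical point]\label{cor:KLM}
Both series for the free energy density in \cite[Theorem~1.2]{KLM}, and the
series for the two-point function in \cite[Theorem~1.4]{KLM}, converge at
$\beta=\beta_c$, and the formulas remain valid there.
\end{corollary}

Away from criticality, periodicity can be dropped. For a finite graph put
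\[
 \chi(G)=\max_c\sum_{c'}\min\bigl\{\ave{\sigma_{v(c)}\sigma_{v(c')}}_G,\
 \ave{\sigma_{v^*(c)}\sigma_{v^*(c')}}_{G^*}\bigr\},
\]
where $c$ and $c'$ run over the corners.

\begin{theorem}\label{thm:gap}
{\rm(i)} The partition function of a finite plane graph $G$ does not vanish at
the complex couplings $J_e+z_e$ if $|z_e|\leq1/(4\chi(G))$ for all $e$.

{\rm(ii)} Let $G$ be an infinite plane graph, and let $G_n$ be finite plane
graphs that agree with $G$, couplings included, on larger and larger balls
around $A$. If $\sup_n\chi(G_n)<\infty$, then $\sum_rf_r^A$ converges and
$\ave{\sigma_A}_{G_n}\to\exp(-\sum_rf_r^A)$.
\end{theorem}

If $G$ has bounded degrees and
$\sup_v\sum_u\ave{\sigma_u\sigma_v}^\free<\infty$, we can take the $G_n$ to be
subgraphs, and obtain~\eqref{eq:bylength} for free boundary conditions. If
$G^*$ has these two properties, we can merge everything outside a large
connected full set into one vertex, and obtain~\eqref{eq:bylength} for plus
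boundary conditions.

One might hope that~\eqref{eq:bylength} holds on every plane graph with a
unique Gibbs state, and that the logarithm in Theorem~\ref{thm:free} is
unnecessary. Both statements are false.

\begin{theorem}\label{thm:sharp}
{\rm(i)} There is $c_0>0$ such that, for arbitrarily large $R$, some finite
tree with positive couplings has $|\eps_R|\geq c_0|E|\,(\ln R)/R$.

{\rm(ii)} There is an infinite tree with positive couplings and a unique Gibbs
state, and an edge $uv$ in it, such that the partial sums of
$\sum_rf_r^{\{u,v\}}$ are unbounded.
\end{theorem}

\begin{remark}
We do not know whether~\eqref{eq:bylength} holds in the sense of Abel
summation whenever the free and plus correlations agree.
Proposition~\ref{pro:average} is an averaged form of that statement, valid on
all finite plane graphs. Sets $A$ of odd size are not treated in this paper.
\end{remark}

\subsection{The transition matrix and its eigenvalues}
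\label{ssec:matrix}

Let $\tau(c)$ be the total turning angle of the arc $c$. The \emph{transition
matrix} $U$ is indexed by the corners. If $c$ ends and $c'$ starts at the
midpoint of $e$, then
\[
 U_{cc'}=\begin{cases}
  a_e\,e^{i\tau(c)/2+i\pi/4}&\text{if the turn from $c$ to $c'$ is to the left},\\
  b_e\,e^{i\tau(c)/2-i\pi/4}&\text{if it is to the right}.
 \end{cases}
\]
All other entries are $0$.

\begin{theorem}\label{thm:identity}
The matrix $U$ is unitary. If $G$ is finite, then the polynomial
$\det(\Id-tU)$ has nonnegative coefficients, and
\begin{equation}\label{eq:Z2}
 Z_G^2=2^{|V|}\prod_{e\in E}\cosh2J_e\cdot\det(\Id-U).
\end{equation}
\end{theorem}

Convergence in~\cite{KLM,L1} comes from a spectral radius smaller than $1$.
Here the spectral radius always equals $1$. What we use instead is that the
eigenvalues cannot accumulate too quickly at the point $1$.

\begin{theorem}\label{thm:key}
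If $G$ is finite and $\delta\geq0$, then $U$ has at most $2|E|\delta/\ln2$
eigenvalues $e^{i\phi}$ with $|\phi|\leq\delta$.
\end{theorem}

We close the introduction by saying what is known in these two statements. The
matrix $U$ is a network model of the kind used by physicists for the
random-bond Ising model~\cite{CF,MC}. Up to phases and a permutation, $\Id-U$
is the Kasteleyn matrix of the bipartite dimer model of Fan and Wu~\cite{FW}
and Dub\'edat~\cite{Du}, which is compared with the Kac--Ward matrix
in~\cite[Theorem~3.1]{CD}. The coupling with the product of two Ising
configurations is in~\cite{BT,Du}, and two Ising models joined along their
boundary are studied in~\cite{CCK}. Thus Theorem~\ref{thm:identity} is not
new, and we prove it because we need a version with a boundary. Given
Theorem~\ref{thm:identity}, Theorem~\ref{thm:key} is a case of Obrechkoff's
inequality~\cite{Ob} for polynomials with nonnegative coefficients, with a
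weaker constant and a short proof. The contribution of this paper lies in the
convergence results of Section~\ref{ssec:results}, the identification of the
sums, and the examples.

\section{Proofs of the combinatorial identities}
\label{sec:identities}

\subsection{Two expansions of a determinant}

Every corner arrives at exactly one midpoint and leaves from exactly one.
Hence, after permuting rows and columns and multiplying rows by phases, $U$ is
block diagonal, with one block
\begin{equation}\label{eq:block}
 \begin{bmatrix}a_ee^{i\pi/4}&b_ee^{-i\pi/4}\\
 b_ee^{-i\pi/4}&a_ee^{i\pi/4}\end{bmatrix}
\end{equation}
for each edge. These blocks are unitary, and so is $U$.

For finite sets $\Omega$ and $\Gamma$ of corners, let $U_\Omega$ be the
principal submatrix of $U$ on $\Omega$, and let $D_\Gamma$ be the diagonal
matrix with entries $-1$ on $\Gamma$ and $+1$ elsewhere. Then
$D_\Gamma U_\Omega$ is a contraction. Write $\ell\cdot\Gamma$ for the number
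of steps of $\ell$ in $\Gamma$.

A finite set $\eta$ of corners is \emph{balanced} if at every midpoint as many
of its corners arrive as leave. Its weight $W(\eta)$ is a product over the
edges. The factor of $e$ is $a_e$ or $b_e$ if $\eta$ makes a single left or
right turn at $e$, respectively. It is $1$ if $\eta$ uses none or all of the
four arc-ends at $e$.

\begin{proposition}\label{pro:det}
For $|t|<1$,
\begin{align}
 \det(\Id-tD_\Gamma U_\Omega)
 &=\exp\biggl(\sum_{r=1}^\infty t^r
 \sum_{\ell\text{ in }\Omega\text{ of length }r}
 (-1)^{\ell\cdot\Gamma}w(\ell)\biggr)\label{eq:detloops}\\
 &=\sum_{\text{balanced }\eta\subset\Omega}
 (-1)^{|\eta\cap\Gamma|}\,t^{|\eta|}\,W(\eta).\label{eq:detsets}
\end{align}
\end{proposition}

\begin{proof}
A loop $\ell$ of length $r$ accounts for $r/m(\ell)$ terms of
$\tr(D_\Gamma U_\Omega)^r$, each equal to
$-(-1)^{\ell\cdot\Gamma}m(\ell)w(\ell)$. Thus
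\begin{equation}\label{eq:trace}
 \tr(D_\Gamma U_\Omega)^r
 =-r\sum_{\ell\text{ in }\Omega\text{ of length }r}
 (-1)^{\ell\cdot\Gamma}w(\ell),
\end{equation}
and~\eqref{eq:detloops} follows by expanding the logarithm of the determinant.

Expanding the determinant over permutations instead, we get a sum over
collections of loops that together use each corner at most once. A loop of
length $r$ contributes the factor $(-1)^{\ell\cdot\Gamma}t^rw(\ell)$. If such
a loop visits a midpoint twice, it makes two left turns or two right turns
there, and does not cross itself. Rounding off the turns gives a simple closed
curve, so $\alpha(\ell)=\pm2\pi$ and $\sgn(\ell)=+1$. The corners used by a
collection form a balanced set $\eta$. To recover the collection from $\eta$,
we choose between two left turns and two right turns at each midpoint where
$\eta$ uses all four arc-ends. Summing over this choice gives
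$a_e^2+b_e^2=1$, which proves~\eqref{eq:detsets}.
\end{proof}

\subsection{Balanced sets and pairs of spin configurations}
\label{ssec:double}

The faces of the medial graph correspond to the vertices and the faces of $G$.
Given a balanced set $\eta$, let $s_v$ be $-1$ raised to the winding number of
$\eta$ around the vertex $v$, and define $s^*$ on the faces of $G$ in the same
way. Then
\begin{equation}\label{eq:eta}
 c\in\eta\quad\Longleftrightarrow\quad s_{v(c)}\neq s^*_{v^*(c)}.
\end{equation}
Let $e=uv$ lie between the faces $u^*$ and $v^*$, and consider the set defined
by~\eqref{eq:eta} from arbitrary signs. It makes a single left turn at $e$ if
$s_u\neq s_v$ and $s^*_{u^*}=s^*_{v^*}$, and a single right turn if $s_u=s_v$
and $s^*_{u^*}\neq s^*_{v^*}$. If both pairs agree, it uses none or all of the
arc-ends at $e$. If both disagree, it uses two opposite arc-ends and is not
balanced.

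To express $s_A=\prod_{v\in A}s_v$ through corners, pair up the vertices of
$A$ and join each pair by a path in $G$. For each edge $uv$ of these paths,
select the corner at $u$ and the corner at $v$ on one side of that edge. Let
$\Gamma(A)$ be the set of corners selected an odd number of times. The winding
numbers of a loop around $v(c)$ and $v^*(c)$ differ by the number of times it
traverses $c$. Therefore
\begin{equation}\label{eq:Gamma}
 \ell\text{ is $A$-odd}\iff\ell\cdot\Gamma(A)\text{ is odd},
 \qquad\text{and}\qquad(-1)^{|\eta\cap\Gamma(A)|}=s_A .
\end{equation}
In particular, every $A$-odd loop meets the finite set $\Gamma(A)$.

For finite $\Lambda\subset V$, let $\Omega(\Lambda)$ be the set of corners at
vertices of $\Lambda$. Let $E(\Lambda)$ be the set of edges with both ends in
$\Lambda$, and $\partial\Lambda$ the set of edges $uv$ with $u\in\Lambda$ and
$v\notin\Lambda$.

\begin{proposition}\label{pro:double}
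Let $\Lambda$ be nonempty and full, and put
$C=2^{|\Lambda|}\prod_{e\in E(\Lambda)}\cosh2J_e$. For every function $g$ on
$\{-1,+1\}^\Lambda$,
\begin{multline*}
 C\sum_{\text{balanced }\eta\subset\Omega(\Lambda)}W(\eta)\,g(s)\\
 =\sum_{\sigma,\sigma'\in\{-1,+1\}^\Lambda}g(\sigma\sigma')
 \prod_{e=uv\in E(\Lambda)}e^{J_e(\sigma_u\sigma_v+\sigma'_u\sigma'_v)}
 \prod_{e=uv\in\partial\Lambda:\ \sigma_u\neq\sigma'_u}a_e .
\end{multline*}
\end{proposition}

\begin{proof}
Each vertex outside $\Lambda$ is the start of an unbounded path in
$G\setminus\Lambda$, and this path meets no arc of $\Omega(\Lambda)$. So for
balanced $\eta\subset\Omega(\Lambda)$ we have $s=+1$ outside $\Lambda$ and,
by~\eqref{eq:eta}, $s^*=+1$ on every face incident with a vertex outside
$\Lambda$. The edges across which $s^*$ changes therefore form a subset $H$ of
\[
 E_s=\{uv\in E(\Lambda)\colon s_u=s_v\},
\]
and $H$ is \emph{even}: it has even degree at every vertex.

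Conversely, take $s\in\{-1,+1\}^\Lambda$, extended by $+1$, and an even
$H\subset E_s$. Put $s^*=-1$ on the faces that are separated from infinity by
an odd number of edges of $H$, and $s^*=+1$ on the others. The same unbounded
paths show that $s^*=+1$ next to the vertices outside $\Lambda$.
So~\eqref{eq:eta} defines a balanced subset of $\Omega(\Lambda)$, and the two
constructions are inverse to each other. The total weight of the sets $\eta$
with a given $s$ is thus
\begin{equation}\label{eq:givens}
 \prod_{e=uv\in E:\ s_u\neq s_v}a_e
 \sum_{\text{even }H\subset E_s}\ \prod_{e\in H}b_e .
\end{equation}
On the right-hand side of the proposition, fix $s=\sigma\sigma'$. An edge of
$E_s$ contributes
$e^{2J_e\sigma_u\sigma_v}=\cosh2J_e\,(1+b_e\sigma_u\sigma_v)$, and any other
edge of $E(\Lambda)$ contributes $1=a_e\cosh2J_e$. Expanding and summing over
$\sigma$ gives $C$ times~\eqref{eq:givens}.
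\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
Unitarity was shown above. Take $\Lambda=V$, $\Gamma=\emptyset$ and $g=1$. The
coefficients are nonnegative by the polynomial identity~\eqref{eq:detsets},
and Proposition~\ref{pro:double} gives~\eqref{eq:Z2}.
\end{proof}

\subsection{Bound on the number of eigenvalues near 1}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Let $e^{i\phi_j}$, with $\phi_j\in(-\pi,\pi]$ and $1\leq j\leq2|E|$, be the
eigenvalues of $U$, and let $p(t)=\det(\Id-tU)$. Since the coefficients are
nonnegative, $1\leq p(t)\leq p(1)$ on $[0,1]$. In particular no $\phi_j$ is
$0$. For $t=e^{-\delta}$ we have
$|1-te^{i\phi}|^2=4t\,[\sinh^2(\delta/2)+\sin^2(\phi/2)]$, so that
\[
 1\geq\frac{p(t)^2}{p(1)^2}
 =e^{-2|E|\delta}\prod_j
 \biggl(1+\frac{\sinh^2(\delta/2)}{\sin^2(\phi_j/2)}\biggr).
\]
Every factor is at least $1$, and those with $|\phi_j|\leq\delta$ are at least
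$2$.
\end{proof}

\section{Proofs of the results for the Ising model}
\label{sec:ising}

We will use two classical theorems on a power series $\sum_rd_rt^r$ converging
for $|t|<1$; see~\cite{Ko}. \emph{Littlewood's theorem} says that if
$d_r=O(1/r)$ and the sum has a finite limit as $t\uparrow1$, then $\sum_rd_r$
converges to that limit. \emph{Fatou's theorem} gives the same conclusion if
$d_r\to0$ and the sum extends analytically to a neighbourhood of $t=1$.

\subsection{Free energy}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
The numbers $f_r$ are real, so~\eqref{eq:trace} gives
$f_r=-r^{-1}\sum_j\cos r\phi_j$. No $\phi_j$ is $0$. Hence $\sum_rf_r$
converges, and its sum is $\ln\det(\Id-U)$ by~\eqref{eq:detloops} and Abel's
theorem. By~\eqref{eq:Z2},
\[
 \eps_R=-\frac12\sum_j\sum_{r>R}\frac{\cos r\phi_j}r .
\]
For $0<\phi\leq\pi$, summation by parts gives
\[
 \biggl|\sum_{r>M}\frac{\cos r\phi}r\biggr|
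 \leq\frac1{(M+1)\sin(\phi/2)}\leq\frac\pi{(M+1)\phi}.
\]
If $\phi\geq1/R$, we take $M=R$. Otherwise we take $M=\lfloor1/\phi\rfloor$
and bound the terms with $R<r\leq M$ by $1/r$. This shows that
$|\eps_R|\leq\frac12\sum_jh(|\phi_j|)$, where
\[
 h(\phi)=\begin{cases}\pi-\ln(R\phi)&\text{if }0<\phi\leq1/R,\\
 \pi/(R\phi)&\text{if }1/R\leq\phi\leq\pi.\end{cases}
\]
The function $h$ is positive and decreasing. Applying Theorem~\ref{thm:key} to
each of the intervals $\{h>y\}$ and integrating over $y$, we obtain
\[
 |\eps_R|\leq\frac{|E|}{\ln2}\int_0^\pi h(\phi)\,d\phi
 =\frac{|E|}{\ln2}\cdot\frac{\pi+1+\pi\ln(\pi R)}R
 \leq|E|\,\frac{12+5\ln R}R .\qedhere
\]
\end{proof}

Corollary~\ref{cor:density} follows on dividing by $|V_n|$ and letting first
$n$ and then $R$ tend to infinity.

\subsection{Correlations along an exhaustion}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take two copies of the subgraph induced by $\Lambda$. For each
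$e=uv\in\partial\Lambda$, add a new vertex and join it to both copies of $u$
with coupling $J_e$. Call the resulting graph $\widehat\Lambda$. Summing over
the new spin produces $2\cosh2J_e$ if $\sigma_u=\sigma'_u$, and $a_e$ times as
much otherwise. With $\Omega=\Omega(\Lambda)$ and $\Gamma=\Gamma(A)$, it
follows from \eqref{eq:detsets}, \eqref{eq:Gamma} and
Proposition~\ref{pro:double} that
\begin{equation}\label{eq:ratio}
 \frac{\det(\Id-D_\Gamma U_\Omega)}{\det(\Id-U_\Omega)}
 =\ave{\sigma_A\sigma'_A}_{\widehat\Lambda}.
\end{equation}
Deleting the new vertices leaves two independent models with free boundary
conditions. Fixing their spins to $+1$ leaves two independent models with plus
boundary conditions. By Griffiths' inequalities,
\[
 \bigl(\ave{\sigma_A}^\free_\Lambda\bigr)^2
 \leq\ave{\sigma_A\sigma'_A}_{\widehat\Lambda}
 \leq\bigl(\ave{\sigma_A}^+_\Lambda\bigr)^2 .
\]

The middle term is strictly positive, because each component of
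$\widehat\Lambda$ contains an even number of vertices from the two copies of
$A$. Indeed, if $G$ is finite then $\Lambda=V$, and if $G$ is infinite then
every component of $\Lambda$ is joined to its copy. The denominator
in~\eqref{eq:ratio} is at least $1$. Hence every eigenvalue $\lambda$ of
$U_\Omega$ and of $D_\Gamma U_\Omega$ satisfies $|\lambda|\leq1$ and
$\lambda\neq1$, so that $\sum_r\lambda^r/r$ converges. By~\eqref{eq:trace},
$\sum_rf_r^A(\Lambda)$ converges. By~\eqref{eq:detloops} and Abel's theorem,
the ratio~\eqref{eq:ratio} equals $\exp(-2\sum_rf_r^A(\Lambda))$.
\end{proof}

\subsection{The generating function of the odd loops}

To order the loops by length, we study
\[
 \Phi_A(t)=\exp\biggl(-2\sum_{r=1}^\infty f_r^A\,t^r\biggr).
\]
On any plane graph, \eqref{eq:trace} and~\eqref{eq:Gamma} give
\begin{equation}\label{eq:frA}
 2rf_r^A=\tr\bigl[(D_\Gamma U)^r-U^r\bigr],\qquad\Gamma=\Gamma(A).
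\end{equation}
The operator in brackets telescopes into $r$ terms of trace norm at most
$2|\Gamma|$. Thus $|f_r^A|\leq|\Gamma|$, and $\Phi_A$ is analytic for $|t|<1$.
Each $f_r^A$ depends on a bounded neighbourhood of $A$ only. So if graphs
$G_n$ agree with $G$ on larger and larger balls around $A$, their functions
$\Phi_A$ converge to that of $G$ in the unit disc.

\begin{lemma}\label{lem:tauber}
Let $T$ be a contraction on $\ell^2(X)$ with finitely many nonzero entries in
each row and column, and let $\Gamma\subset X$ be finite. Put
$d_r=r^{-1}\tr[T^r-(D_\Gamma T)^r]$ and $L(t)=\sum_{r\geq1}d_rt^r$. Let
$F_\Gamma(t)$ be the principal submatrix on $\Gamma$ of
$F(t)=(\Id+tT)(\Id-tT)^{-1}$.

{\rm(i)} We have $e^{L(t)}=\det F_\Gamma(t)$ for $|t|<1$, and $d_r\to0$.

{\rm(ii)} If $X=\Z^2\times\{1,\dots,k\}$ and $T$ commutes with the
translations, then $d_r=O(1/r)$.
\end{lemma}

\begin{proof}
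Write $D_\Gamma=\Id-2\Pi$, with $\Pi$ the coordinate projection onto $\Gamma$.
If $X$ is finite, then
\[
 e^{L(t)}=\det\bigl[(\Id-tD_\Gamma T)(\Id-tT)^{-1}\bigr]
 =\det\bigl[\Id+\Pi(F(t)-\Id)\bigr]=\det F_\Gamma(t).
\]
Each Taylor coefficient of the two outer expressions involves finitely many
entries of $T$, so the identity holds for infinite $X$ too. The operator
\[
 \tfrac12(F+F^*)=(\Id-\bar tT^*)^{-1}(\Id-|t|^2T^*T)(\Id-tT)^{-1}
\]
is positive definite. Hence the eigenvalues of $F_\Gamma(t)$ lie in the open
right half-plane, $L(t)$ is the sum of their principal logarithms, and
\begin{equation}\label{eq:argbound}
 |\Im L(t)|\leq\pi|\Gamma|/2\qquad\text{for }|t|<1 .
\end{equation}
For $r\geq1$, the $r$-th Fourier coefficient of
$\xi_\rho(\phi)=\Im L(\rho e^{i\phi})$ is $d_r\rho^r/(2i)$. Parseval's
identity now gives $\sum_r|d_r|^2<\infty$, proving~(i).

For (ii) we bound the total variation of $\xi_\rho$ uniformly in $\rho<1$. By
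the Fourier transform on $\Z^2$, each entry of $F(t)$ is the integral over
$|z_1|=|z_2|=1$ of a rational function of $(t,z_1,z_2)$, which has no poles
there when $|t|<1$. Substitute $z_j=(1+iy_j)/(1-iy_j)$. The real and imaginary
parts of the entry become absolutely convergent integrals over $y\in\R^2$ of
semialgebraic functions of $(\Re t,\Im t,y)$.

We now quote two results. First, such integrals are finite sums of products of
globally subanalytic functions of the parameters and of logarithms of such
functions~\cite{CM}, so they are definable in the structure
$\R_{\mathrm{an},\exp}$. Second, this structure is o-minimal~\cite{DM}; in
particular, the sets in a definable family have a bounded number of connected
components.

Derivatives and quotients of definable functions are definable. By~(i),
$\Re(tL'(t))$ is therefore definable on the unit disc, and its zero set on the
circle $|t|=\rho$ has at most $K$ components, with $K$ independent of $\rho$.
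On that circle it equals $\xi_\rho'(\phi)$. The circle thus splits into at
most $K$ arcs on which $\xi_\rho$ is monotone. By~\eqref{eq:argbound}, the
total variation of $\xi_\rho$ is at most $K\pi|\Gamma|$. Integration by parts
in the Fourier coefficient gives $|d_r|\rho^r\leq K|\Gamma|/r$, and we let
$\rho\uparrow1$.
\end{proof}

For $T=U$ and $\Gamma=\Gamma(A)$, equation~\eqref{eq:frA} says that
$d_r=-2f_r^A$ and $e^L=\Phi_A$.

\subsection{Correlations on periodic graphs}

In view of Lemma~\ref{lem:tauber} and Littlewood's theorem, it remains to find
the limit of $\Phi_A(t)$ as $t\uparrow1$. On a finite graph, let $\Prob_t$ be
the probability measure on balanced sets proportional to $t^{|\eta|}W(\eta)$,
with expectation $\Exp_t$. By Proposition~\ref{pro:det},
$\Phi_A(t)=\Exp_t(s_A)$. By Proposition~\ref{pro:double}, under $\Prob_1$ the
configuration $s$ is distributed as the product of two independent Ising
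configurations. We have no such description for $t<1$. We will instead
transfer a concentration estimate from $\Prob_1$ to $\Prob_t$.

\begin{proposition}\label{pro:average}
Let $G$ be a finite plane graph. Let $\Lambda_1,\dots,\Lambda_k$ be disjoint
sets of vertices, no two of them joined by an edge, and let
$A_i\subset\Lambda_i$ have even size. Put
$m_i=\ave{\sigma_{A_i}}^\free_{\Lambda_i}$,
$M_i=\ave{\sigma_{A_i}}^+_{\Lambda_i}$ and $I_i=[2m_i^2-M_i^2,\,M_i^2]$. Then
for $0<t<1$,
\[
 \frac1k\sum_{i=1}^k\dist\bigl(\Phi_{A_i}(t),I_i\bigr)
 \leq\sqrt{\frac{8|E|\ln(1/t)}k}.
\]
\end{proposition}

\begin{proof}
Under $\Prob_1$, generate $s=\sigma\sigma'$ from two independent
random-cluster configurations $\omega,\omega'$ with $q=2$, by giving their
clusters independent uniform signs (see~\cite{Gr}). Let $B_i^0$ be the event
that every component of $(\Lambda_i,\omega\cap E(\Lambda_i))$ contains an even
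number of vertices of $A_i$. Let $B_i^1\supset B_i^0$ be the event that every
cluster of $\omega$ contained in $\Lambda_i$ does so. Both events are
increasing and depend only on the edges in
$E_i=E(\Lambda_i)\cup\partial\Lambda_i$. The sets $E_i$ are disjoint. With free
boundary conditions on $\Lambda_i$ the event $B_i^0$ has probability $m_i$,
and with wired ones $B_i^1$ has probability $M_i$.

Let $Y_i^j$ be the indicator that both $\omega$ and $\omega'$ lie in $B_i^j$.
By the comparison between boundary conditions, given $\omega$ and $\omega'$
outside $E_i$, the mean of $Y_i^0$ is at least $m_i^2$ and the mean of $Y_i^1$
is at most $M_i^2$.

Let $\mathcal F$ be generated by $\omega$, $\omega'$ and the signs of the
clusters that are not contained in any $\Lambda_i$. Given $\mathcal F$, the
variables $s_{A_i}$ are independent. If $Y_i^0=1$ then $s_{A_i}=1$, and if
$Y_i^1=0$ then $s_{A_i}$ is a uniform sign. Hence
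\[
 2Y_i^0-Y_i^1\leq\Exp_1(s_{A_i}\mid\mathcal F)\leq Y_i^1 .
\]
Fix $t$. Define $(X_i,\bar X_i)=(0,0)$ if $\Phi_{A_i}(t)\in I_i$. Otherwise,
according as $\Phi_{A_i}(t)$ lies above or below $I_i$, define
$(X_i,\bar X_i)$ to be
\[
 \bigl(s_{A_i}-M_i^2,\ Y_i^1-M_i^2\bigr)\quad\text{or}\quad
 \bigl(2m_i^2-M_i^2-s_{A_i},\ 2m_i^2-M_i^2-2Y_i^0+Y_i^1\bigr).
\]
Then $\Exp_t(X_i)=\dist(\Phi_{A_i}(t),I_i)$ and
$\Exp_1(X_i\mid\mathcal F)\leq\bar X_i$. Moreover $\bar X_i$ has nonpositive
mean given $\bar X_1,\dots,\bar X_{i-1}$. Each $X_i$ and each $\bar X_i$ takes
values in an interval of length $2$. We apply Hoeffding's lemma first to the
$X_i$ given $\mathcal F$, and then successively to the $\bar X_i$. For
$\lambda>0$ this gives
\[
 \Exp_1\bigl(e^{\lambda\sum_iX_i}\bigr)
 \leq e^{k\lambda^2/2}\,\Exp_1\bigl(e^{\lambda\sum_i\bar X_i}\bigr)
 \leq e^{k\lambda^2}.
\]
Since $0\leq|\eta|\leq2|E|$, the density of $\Prob_t$ with respect to
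$\Prob_1$ is at most $t^{-2|E|}$. By Jensen's inequality,
\[
 \lambda\sum_i\Exp_t(X_i)\leq2|E|\ln(1/t)+k\lambda^2 ,
\]
and optimizing over $\lambda$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Fix a finite $\Lambda\supset A$, and put $m=\ave{\sigma_A}^\free_\Lambda$ and
$M=\ave{\sigma_A}^+_\Lambda$. Let $G_n$ be the ball of radius $n$ around a
fixed vertex, in the graph metric. It has $O(n^2)$ edges. For large $n$, the
ball of radius $n/2$ contains at least $c_\Lambda n^2$ disjoint translates
$\Lambda_i$ of $\Lambda$ with no edges between them, where $c_\Lambda>0$. Let
$A_i$ be the corresponding translates of $A$. For fixed $t<1$, the values
$\Phi_{A_i}(t)$ computed in $G_n$ converge, uniformly in $i$, to $\Phi_A(t)$
computed in $G$. Proposition~\ref{pro:average} gives
\[
 \dist\bigl(\Phi_A(t),[2m^2-M^2,M^2]\bigr)\leq C_\Lambda\sqrt{\ln(1/t)} .
\]
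So all limit points of $\Phi_A(t)$ as $t\uparrow1$ lie in this interval. As
$\Lambda\uparrow V$, both $m$ and $M$ tend to $\ave{\sigma_A}>0$. Therefore
$\sum_rf_r^At^r\to-\ln\ave{\sigma_A}$ as $t\uparrow1$. If the medial graph is
drawn periodically, then $U$ commutes with the translations, and
Lemma~\ref{lem:tauber}(ii) gives $f_r^A=O(1/r)$. Littlewood's theorem
completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:KLM}]
In this proof $f_r^\circ(x)$ and $f_r^{uv}(x)$ denote the loop sums
of~\cite{KLM}, which are proportional to $x^r$. Put $x_c=\sqrt2-1$. By
\cite[Theorem~1.10]{KLM}, $|f_r^\circ(x_c)|\leq2/r$, and the Kac--Ward
transition matrix $T$ of the dual square lattice with edge weight $x_c$ is a
contraction. Let $\Gamma$ consist of both orientations of the dual edges
crossing a self-avoiding path from $u$ to $v$. In Lemma~\ref{lem:tauber} we
then have $d_r=-4f_r^{uv}(x_c)$, so $f_r^{uv}(x_c)=O(1/r)$.

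The formulas of~\cite{KLM} hold for $x=tx_c$ with $0<t<1$. The free energy
density is continuous in $\beta$. The function $\ave{\sigma_u\sigma_v}^+$ is
positive, and right-continuous in $\beta$ because it is a decreasing limit of
continuous increasing functions. Now let $t\uparrow1$ and apply Littlewood's
theorem.
\end{proof}

\subsection{Graphs with bounded susceptibility}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $G$ be finite and $\chi=\chi(G)\geq1$. We first show that
\begin{equation}\label{eq:gap}
 \|(\Id-U)^{-1}\|\leq\chi/2 .
\end{equation}
The matrix $F=(\Id+U)(\Id-U)^{-1}$ is skew-Hermitian. By
Lemma~\ref{lem:tauber}(i) and~\eqref{eq:detsets}, its principal minor on any
set $\Gamma$ equals $\Exp_1((-1)^{|\eta\cap\Gamma|})$. The diagonal entries
are therefore real, and so they vanish. For $\Gamma=\{c,c'\}$ we get,
by~\eqref{eq:eta},
\begin{equation}\label{eq:Fcc}
 |F_{cc'}|^2=\Exp_1\bigl(s_{v(c)}s_{v(c')}\,s^*_{v^*(c)}s^*_{v^*(c')}\bigr).
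\end{equation}

Multiply $(s,s^*)$ by an independent uniform sign. This does not
change~\eqref{eq:Fcc}, and makes the probability of each pair $(s,s^*)$
proportional to the product of the local weights of
Section~\ref{ssec:double}. Given $s^*$, the configuration $s$ is then a
ferromagnetic Ising model without field, possibly with infinite couplings. So
$s_{v(c)}s_{v(c')}$ has nonnegative conditional mean, and~\eqref{eq:Fcc} is at
most $\Exp_1(s_{v(c)}s_{v(c')})=\ave{\sigma_{v(c)}\sigma_{v(c')}}_G^2$. The
weights are symmetric under duality, so~\eqref{eq:Fcc} is also at most
$\ave{\sigma_{v^*(c)}\sigma_{v^*(c')}}_{G^*}^2$. The absolute row and column
sums of $\Id+F=2(\Id-U)^{-1}$ are thus at most $\chi$, which
gives~\eqref{eq:gap}.

For (i), note that~\eqref{eq:Z2} extends analytically to $|\Im J_e|\leq1/4$.
In this strip $|a_e|\leq1/\cos\frac12$ and $|b_e|\leq1$, so the derivatives
with respect to $J_e$ satisfy $|a_e'|+|b_e'|=2|a_eb_e|+2|a_e|^2<5$.
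By~\eqref{eq:block}, adding $z_e$ to the couplings changes $U$ by at most
$5/(4\chi)$ in norm. By~\eqref{eq:gap}, $\Id-U$ remains invertible.

For (ii), let $\chi=\sup_n\chi(G_n)$. By~\eqref{eq:gap}, on each $G_n$ we have
$\|(\Id-tU)^{-1}\|\leq\chi$ for $|t-1|<1/\chi$. By Lemma~\ref{lem:tauber}(i),
the functions $\Phi_A$ of the graphs $G_n$ are analytic and locally uniformly
bounded on the union of this disc and the unit disc. By Vitali's theorem they
converge there, to an analytic extension of the function $\Phi_A$ of $G$. Its
value at $1$ is $\lim_n\ave{\sigma_A}_{G_n}^2$, which is positive by
Griffiths' inequalities. Hence $\sum_rf_r^At^r$ extends analytically past
$t=1$. Since $f_r^A\to0$ by Lemma~\ref{lem:tauber}(i), Fatou's theorem
applies.
\end{proof}

\subsection{Examples on trees}

A finite tree has one face, and a corner $c$ belongs to $\eta$ exactly when
$s_{v(c)}=-1$. Equation~\eqref{eq:detsets} becomes
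\begin{equation}\label{eq:tree}
 \det(\Id-tU)=\sum_{s\in\{-1,+1\}^V}\ \prod_{v:\ s_v=-1}t^{\deg v}
 \prod_{e=uv:\ s_u\neq s_v}a_e ,
\end{equation}
and $\Phi_A(t)$ is the mean of $s_A$ for these weights. For the moment we
allow \emph{idle} edges, with $J_e=0$ and $a_e=1$. They change the degrees but
transmit no interaction. Both $\eps_R$ and $f_r^A$ are continuous in the
couplings, so idle edges can afterwards be given small positive couplings.

To \emph{attach an $n$-fan} to a vertex $z$, we join $z$ to new vertices
$z_1,\dots,z_n$ by edges with $a_e$ equal to $a_k=1/(4k)$. We then attach
$k-1$ leaves to $z_k$ by idle edges, so that $z_k$ has degree $k$.
In~\eqref{eq:tree}, each such leaf contributes $1+t$. The sum over the sign of
$z_k$ contributes $1+a_kt^k$ if $s_z=+1$, and $a_k+t^k$ if $s_z=-1$. So the
fan multiplies the relative weight of $s_z=-1$ by
\[
 g_n(t)=\prod_{k=1}^n\frac{a_k+t^k}{1+a_kt^k},
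\]
besides raising the degree of $z$. As $|g_n|\leq1$ in the unit disc, the
Taylor coefficients of $g_n$ are bounded by $1$. For a power series $h$, let
$S_m(h)$ be the sum of its coefficients of order at most $m$. The functions
$g_n$ will play the part of the polynomials in Fej\'er's construction of a
divergent Fourier series (see~\cite{Zy}).

\begin{lemma}\label{lem:fan}
With $N=n(n+1)/2$, we have $S_N(g_n)\geq\frac15\ln n-O(1)$.
\end{lemma}

\begin{proof}
We have $g_n(e^{i\phi})=e^{iN\phi}e^{-2i\theta(\phi)}$, where
$\theta(\phi)=\sum_k\arg(1+a_ke^{ik\phi})$. The Fourier coefficients
$\gamma_j$ of $e^{-2i\theta}$ are real, decay geometrically, and sum to $1$.
Also $S_N(g_n)=\sum_{j\leq0}\gamma_j$ and
$\sin2\theta=\sum_{j\geq1}(\gamma_{-j}-\gamma_j)\sin j\phi$. Since
$\int_0^\pi\sin j\phi\,\cot(\phi/2)\,d\phi=\pi$ for $j\geq1$,
\begin{equation}\label{eq:conj}
 2S_N(g_n)=1+\gamma_0
 +\frac1\pi\int_0^\pi\sin2\theta(\phi)\,\cot(\phi/2)\,d\phi .
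\end{equation}
Write $\theta=\frac14\theta_0+\theta_1$, with
$\theta_0=\sum_{k\leq n}k^{-1}\sin k\phi$. It is classical that
$0\leq\theta_0\leq2$ on $[0,\pi]$ (see~\cite{Zy}), and so
$\sin2\theta\geq\frac25\theta_0-2|\theta_1|$. The first term contributes
$\frac25\sum_{k\leq n}1/k$ to~\eqref{eq:conj}. Expanding the logarithm and
using $|\sin jk\phi|\leq j|\sin k\phi|$, we find
$|\theta_1|\leq2\sum_ka_k^2|\sin k\phi|$. The second term thus contributes
$O(\sum_kk^{-2}\ln(k+1))=O(1)$. Finally, $|\gamma_0|\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}{\rm(i)}]
Attach an $n$-fan to a single vertex, and raise the degree of that vertex to
$d=N+1$ with idle leaves. Put $R=2N+1$, so that $|E|\leq R<2d$. If $q$ is the
number of idle leaves, then
\[
 \sum_rf_rt^r=q\ln(1+t)+\sum_{k=1}^n\ln(1+a_kt^k)
 +\ln\bigl(1+t^dg_n(t)\bigr).
\]
At $t=1$, the coefficients of order greater than $R$ contribute at most
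$q/(R+1)\leq1$ in absolute value to the first term, and at most $\sum_ka_k^2$
to the second. To the third they contribute $\ln2-S_N(g_n)$. Hence
$2\eps_R=-S_N(g_n)+O(1)$. Since $R$ is of order $n^2$ and $|E|\leq R$, the
claim follows from Lemma~\ref{lem:fan}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}{\rm(ii)}]
Let $A=\{u,v\}$. We grow the tree in stages, starting from the edge $uv$ with
coupling $1$. Before stage $j$ we have a finite tree $G_j$ with positive
couplings, and two marked leaves $y,z$ such that the path between them
contains $uv$.

Let $Q_+(t)$ and $Q_-(t)$ be the parts of the sum~\eqref{eq:tree} for $G_j$ in
which $s_y=+1$ and $s_z=+1$ or $s_z=-1$, respectively, with the factor $t$ of
the vertex $z$ omitted. Let $P_\pm(t)$ be the same sums with $s_us_v$
inserted. At $t=1$, the products of $s$ over the ends of the edges are
independent, with means in $(0,1)$. Let $x$ be the mean for $uv$, and let
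$x'\in(0,1]$ be the product of the means for the other edges between $y$ and
$z$. Then
\[
 \frac{P_\pm(1)}{Q_\pm(1)}=\frac{x\pm x'}{1\pm xx'} .
\]
These two numbers differ, so the polynomial $\Delta=P_-Q_+-P_+Q_-$ satisfies
$\Delta(1)\neq0$. Also $P_+(1)>0$ and $Q_+(1)>0$. Both $P_+$ and $Q_+$ are
determinants of the form~\eqref{eq:detsets}, with $\Omega$ the set of corners
not at $y$ or $z$. As in the proof of Theorem~\ref{thm:general}, it follows
that $S_m(\ln(P_+/Q_+))$ is bounded in $m$.

Now attach an $n$-fan to $z$. With idle leaves, raise the degree of $z$ to
$d=N+2$ and that of $y$ to $2d$. In the new tree, modulo $t^{2d}$,
\[
 \ln\Phi_A\equiv\ln\frac{P_++t^dg_nP_-}{Q_++t^dg_nQ_-}
 \equiv\ln\frac{P_+}{Q_+}+t^dh_n,
 \qquad\text{where }h_n=\frac{\Delta\,g_n}{P_+Q_+}.
\]
For a polynomial $p=\sum_ip_it^i$ and a power series $h$, we have
$S_N(ph)=\sum_ip_iS_{N-i}(h)$. Apply this to both sides of
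$\Delta\,g_n=P_+Q_+h_n$. Since the coefficients of $g_n$ are bounded by $1$,
\[
 |\Delta(1)|\,S_N(g_n)\leq C+C\max_{0\leq m\leq N}|S_m(h_n)|,
\]
where $C$ depends on $G_j$ only. By Lemma~\ref{lem:fan}, the maximum tends to
infinity with $n$. We can therefore choose $n$ and $R_j=d+m<2d$ so that
\begin{equation}\label{eq:hump}
 \biggl|\sum_{r\leq R_j}f_r^A\biggr|=\tfrac12\bigl|S_{R_j}(\ln\Phi_A)\bigr|>j .
\end{equation}

Next, prolong one idle leaf at $y$ and one at $z$ by paths of $R_j+2$ edges
with coupling $1$. These paths lie behind idle edges, so $\Phi_A$ does not
change. Give the idle edges positive couplings so small that~\eqref{eq:hump}
still holds. This defines $G_{j+1}$, whose marked leaves are the far ends of
the two paths. An $A$-odd loop of length at most $R_j$ cannot reach these
leaves, so later stages preserve~\eqref{eq:hump}.

The union of the $G_j$ is a doubly infinite path with finite trees attached,
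and it can be drawn as a plane graph. In both directions the path has
infinitely many edges with coupling $1$, so the Gibbs state is unique.
By~\eqref{eq:hump}, the partial sums of $\sum_rf_r^A$ are unbounded.
\end{proof}

\end{document}
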